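\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{maindyn}{Theorem \ref{thm:main}}
\newtheorem*{mainalg}{Theorem \ref{thm:algebraic}}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbZP}{\mathbb{Z}_+}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\Aut}{Aut}

\title{A Short Proof of Eventual Conjugacy\\ for Free Inert $G$-SFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Epperlein proved that free inert actions of a finite group on eventually
  conjugate subshifts of finite type are equivariantly conjugate with respect
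  to every sufficiently high power of the shift.

  We give a short direct proof. For inert actions, any shift equivalence
  between the underlying subshifts becomes equivariant once it is multiplied
  by a power of the adjacency matrix. Williams' construction then gives the
  conjugacies. The argument needs neither orbit spaces nor group rings.
\end{abstract}

\section{Introduction and Main Results}

Exchanging $0$ and $1$ in every coordinate defines an automorphism of the full
$2$-shift that has order two and no fixed points. The following problem about
it is recorded by Fiebig \cite[p.~492]{Fie93}.

\begin{quest}
  \label{quest:fiebig}
  Is this the only fixed-point-free involution in the automorphism group of
  the full $2$-shift, up to conjugacy in that group?
\end{quest}

More generally, one can compare two free actions of a finite group $G$ on a
subshift of finite type (SFT). The induced action on the dimension group is
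then an obstruction to conjugacy. Epperlein \cite{Epp23} considered the
\emph{inert} actions, for which the induced action is trivial, and showed that
they become conjugate on passing to powers of the shift. The purpose of this
note is to simplify the proof of his theorem.

\begin{maindyn}[Dynamical version]
  Let a finite group $G$ act freely and inertly on two eventually conjugate
  SFTs $Y_1$ and $Y_2$. For each sufficiently large $\ell$, the systems
  $(Y_1,\sigma^\ell)$ and $(Y_2,\sigma^\ell)$ are $G$-conjugate.
\end{maindyn}

As in \cite{Epp23}, the SFTs may be reducible and the group may be
non-abelian.

Here is the idea. Let $G$ act on graphs presenting $Y_1$ and $Y_2$, with
adjacency matrices $A$ and $B$. Inertness says that, for large $m$, the rows of
$A^m$ belonging to one orbit of vertices coincide, and so do the columns of
$B^m$. If $AR=RB$, then the matrix
\[
  A^mR=RB^m
\]
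inherits the first property from the left-hand side and the second from the
right-hand side. It is therefore $G$-invariant, although $R$ was chosen without
regard to $G$.

The proof in \cite{Epp23} goes through the orbit spaces $Y_i/G$. It presents
the actions by matrices over $\bbZP[G]$, following Parry, and constructs a
shift equivalence between each $Y_i$ and its orbit space
\cite[Theorem~5.2]{Epp23}. The resulting shift equivalence between the two
orbit spaces is lifted to $\bbZP[G]$ by a lemma of Boyle and Schmieding
\cite[Lemma~4.4]{BS17}. Finally, the classification of $G$-SFTs by shift
equivalence over $\bbZP[G]$ \cite[Proposition~B.11]{BS17} leads back to
dynamics. We replace the first three of these steps by the observation above,
and the last by an elementary construction.

Epperlein also states his result in an algebraic form. We do not need this form
for the dynamical one, but we prove it as well.

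\begin{mainalg}[Algebraic version]
  Let $B$ and $C$ be inert square matrices over $\bbZP[G]$. If their
  augmentations are shift equivalent over $\bbZP$, then $B$ and $C$ are shift
  equivalent over $\bbZP[G]$.
\end{mainalg}

Several ingredients come from earlier work. Like \cite{Epp23}, we use Franks'
presentation of an action by graph automorphisms, Fiebig's description of
inertness \cite[p.~497]{Fie93}, and the theorem of Kim and Roush that eventual
conjugacy implies shift equivalence \cite{KR79}. The closest relative of our
observation is the lemma of Boyle and Schmieding, which also improves a shift
equivalence by increasing its lag. Our proof of Theorem~\ref{thm:algebraic} is
a variant of their argument. The simplification lies in working with the shift
equivalence between $Y_1$ and $Y_2$ themselves, so that there is nothing to
push down to a quotient and nothing to lift. We make no progress on
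Question~\ref{quest:fiebig}.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:graphs} contains
three lemmas on graphs with a group action, and Section~\ref{sec:proof} proves
the theorems. Section~\ref{sec:kim-roush} recalls a short proof of the theorem
of Kim and Roush. Thus we rely only on textbook facts about SFTs, and on no
cited result about $G$-SFTs.

\section{Preliminaries}
\label{sec:prelim}

Our reference for symbolic dynamics is \cite{LM}. We write $\bbZP$ for the
non-negative integers and $\sigma$ for the shift. All SFTs are two-sided and,
to avoid trivialities, nonempty. Two SFTs $Y_1,Y_2$ are \emph{eventually
conjugate} if $(Y_1,\sigma^\ell)$ and $(Y_2,\sigma^\ell)$ are topologically
conjugate for all large $\ell$. Throughout, $G$ is a finite group, and its
actions on SFTs are by automorphisms. An action is \emph{free} if no $g\neq1$
fixes a point. A \emph{$G$-conjugacy} is a topological conjugacy $\varphi$ with
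$\varphi(gx)=g\varphi(x)$ for all $g$ and $x$.

Graphs are finite and directed, and may have multiple edges. A graph is
\emph{essential} if its adjacency matrix has no zero row or column. The
bi-infinite paths in a graph $\Gamma$ form its \emph{edge shift} $X_\Gamma$. If
$\Gamma$ has adjacency matrix $A$, then the paths of length $\ell$ are the
edges of a graph $\Gamma^\ell$ on the same vertices, with adjacency matrix
$A^\ell$. Cutting sequences into blocks identifies $(X_\Gamma,\sigma^\ell)$
with $(X_{\Gamma^\ell},\sigma)$. This identification respects any action on
$\Gamma$ by graph automorphisms.

Let $\Gamma$ be essential with vertex set $V$. The \emph{dimension group} of
$X_\Gamma$ consists of the classes $[w,t]$ of pairs in $\bbZ^V\times\bbZ$ under
the equivalence relation generated by $(w,t)\sim(wA,t+1)$. So $[w,0]=[w',0]$ if
and only if $wA^m=w'A^m$ for all large $m$. Conjugacies induce isomorphisms of
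dimension groups, preserving the positive elements and compatible with
composition. A graph automorphism $g$ induces
\begin{equation}
  \label{eq:dimrep}
  [e_i,t]\mapsto[e_{gi},t]\qquad(i\in V,\ t\in\bbZ),
\end{equation}
where $e_i$ is the $i$-th standard basis vector. See \cite[Section~7.5]{LM} or
\cite[Section~6]{BLR88}. An action is \emph{inert} if every group element
induces the identity. This property is preserved by $G$-conjugacy.

A \emph{shift equivalence} of lag $k\geq1$ from $A$ to $B$ over a semiring is a
pair $(R,S)$ of matrices over that semiring with
\[
  AR=RB,\qquad BS=SA,\qquad RS=A^k,\qquad SR=B^k.
\]

\begin{thm}[Kim and Roush {\cite{KR79}, \cite[Theorem~7.5.15]{LM}}]
  \label{thm:kim-roush}
  If the edge shifts of two essential graphs are eventually conjugate, then
  their adjacency matrices are shift equivalent over $\bbZP$.
\end{thm}

\section{Finite Groups Acting on Graphs}
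\label{sec:graphs}

A \emph{$G$-graph} is a graph with an action of $G$ by graph automorphisms that
is free on the vertices. We call it \emph{inert} if the action on its edge
shift is inert. If $G$ acts on finite sets $V$ and $W$, a $V\times W$ matrix
$M$ is \emph{invariant} if $M_{gi,gj}=M_{i,j}$ for all $g,i,j$. The adjacency
matrix of a $G$-graph is invariant, and so are its powers.

The first lemma is due to Franks; see \cite[Proposition~2.9]{BLR88}.

\begin{lem}[Presentation by $G$-graphs]
  \label{lem:franks}
  An SFT $Y$ with a free $G$-action is $G$-conjugate to the edge shift of an
  essential $G$-graph.
\end{lem}
\begin{proof}
  Let $\calS$ be the alphabet of $Y$. Recode $x\in Y$ as the sequence over
  $\calS^G$ whose $t$-th symbol is $h\mapsto(hx)_t$. This is a conjugacy onto a
  subshift, which is again of finite type. On this subshift $G$ acts symbol by
  symbol, through $(gs)(h)=s(hg)$. So we may assume that $G$ acts on $Y$ by
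  permuting symbols.

  For $g\neq1$, the compact sets $\{x\in Y: (gx)_{[-r,r]}=x_{[-r,r]}\}$
  decrease to the empty set as $r\to\infty$, so one of them is empty. Hence,
  for large $N$, the group acts freely on the words of length $N$ occurring in
  $Y$. Take these words as vertices, and let each word of length $N+1$
  occurring in $Y$ be an edge from its prefix to its suffix. This is an
  essential $G$-graph. For large $N$ the higher block code is a conjugacy from
  $Y$ onto its edge shift, and this code commutes with $G$.
\end{proof}

The second lemma is the heart of the proof. Part (a) is Fiebig's remark
\cite[p.~497]{Fie93}; see also \cite[Proposition~3.6]{Epp23}.

\begin{lem}[Automatic invariance]
  \label{lem:invariance}
  Let $A$ and $B$ be adjacency matrices of essential inert $G$-graphs. There is
  $n\geq1$ such that the following holds for every $m\geq n$.
  \begin{enumerate}
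  \item[(a)] $(A^m)_{gi,j}=(A^m)_{i,j}=(A^m)_{i,gj}$ for all $g,i,j$, and
    likewise for $B$.
  \item[(b)] If $AR=RB$, then $A^mR$ is invariant. If $BS=SA$, then $B^mS$ is
    invariant.
  \end{enumerate}
\end{lem}
\begin{proof}
  (a) Inertness and \eqref{eq:dimrep} give $e_{gi}A^m=e_iA^m$ for large $m$.
  One bound serves for the finitely many pairs $(g,i)$. This is the first
  equality, and the second follows from $(A^m)_{i,gj}=(A^m)_{g^{-1}i,j}$.

  (b) Apply (a) first to the rows of $A^m$ and then to the columns of $B^m$:
  \[
    (A^mR)_{gi,gj}=(A^mR)_{i,gj}=(RB^m)_{i,gj}=(RB^m)_{i,j}=(A^mR)_{i,j}.
  \]
  The claim about $S$ is symmetric.
\end{proof}

The third lemma is Williams' construction \cite{Wil73} in bipartite form (cf.\
\cite{Nas86}), carried out equivariantly. In the language of group rings it is
the easy direction of a theorem of Parry \cite[Proposition~2.7.1]{BS05}.

\begin{lem}[Invariant factorizations give $G$-conjugacies]
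  \label{lem:williams}
  Let $\Gamma$ and $\Delta$ be $G$-graphs on vertex sets $V$ and $W$. Suppose
  that their adjacency matrices are $RS$ and $SR$, where
  $R\in\bbZP^{V\times W}$ and $S\in\bbZP^{W\times V}$ are invariant. Then
  $(X_\Gamma,\sigma)$ and $(X_\Delta,\sigma)$ are $G$-conjugate.
\end{lem}
\begin{proof}
  Two $G$-graphs with the same $G$-set of vertices and the same adjacency
  matrix are equivariantly isomorphic. Indeed, choose one vertex from each
  orbit. For each chosen vertex $i$ and every vertex $j$, match the edges from
  $i$ to $j$ in the two graphs by a bijection $f$. By freeness, every edge is
  uniquely of the form $ge$ with $e$ starting at a chosen vertex, and
  $ge\mapsto gf(e)$ is the required isomorphism.

  Now let $H$ be the graph on $V\sqcup W$ with adjacency matrix
  $M=\left(\begin{smallmatrix}0&R\\S&0\end{smallmatrix}\right)$. Name its edges
  $(i,j,t)$ with $1\leq t\leq M_{i,j}$. As $M$ is invariant,
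  $g(i,j,t)=(gi,gj,t)$ makes $H$ a $G$-graph. Its square $H^2$ is the disjoint
  union of $G$-graphs on $V$ and $W$ with adjacency matrices $RS$ and $SR$. By
  the first paragraph these are equivariantly isomorphic to $\Gamma$ and
  $\Delta$. So $(X_\Gamma,\sigma)$ and $(X_\Delta,\sigma)$ are $G$-conjugate to
  $(Z_V,\sigma^2)$ and $(Z_W,\sigma^2)$, where $Z_V$ and $Z_W$ consist of the
  $x\in X_H$ for which $x_0$ starts in $V$ and in $W$, respectively. The shift
  $\sigma\colon Z_V\to Z_W$ is a homeomorphism commuting with $\sigma^2$ and
  with $G$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

\begin{thm}[Dynamical version]
  \label{thm:main}
  Let a finite group $G$ act freely and inertly on two eventually conjugate
  SFTs $Y_1$ and $Y_2$. For each sufficiently large $\ell$, the systems
  $(Y_1,\sigma^\ell)$ and $(Y_2,\sigma^\ell)$ are $G$-conjugate.
\end{thm}
\begin{proof}
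  By Lemma~\ref{lem:franks} we may take $Y_1=X_\Gamma$ and $Y_2=X_\Delta$ for
  essential inert $G$-graphs with adjacency matrices $A$ and $B$.
  Theorem~\ref{thm:kim-roush} provides a shift equivalence $(R,S)$ over $\bbZP$
  from $A$ to $B$, of some lag $k$. Let $n$ be as in
  Lemma~\ref{lem:invariance} and let $\ell\geq k+2n$. Then
  \[
    R'=A^nR\qquad\text{and}\qquad S'=B^{\ell-k-n}S
  \]
  are invariant, and $R'S'=A^{\ell-k}RS=A^\ell$ and
  $S'R'=B^{\ell-k}SR=B^\ell$. Apply Lemma~\ref{lem:williams} to the $G$-graphs
  $\Gamma^\ell$ and $\Delta^\ell$.
\end{proof}

The applications to full shifts in \cite[Section~6]{Epp23} follow in the same
way as there. Recall that $\Aut^\infty(X,\sigma)=\bigcup_{r\geq1}
\Aut(X,\sigma^r)$ is the \emph{stabilized automorphism group} \cite{HKS22}.

\begin{cor}[Full shifts]
  Let $X$ be a full shift. Any two free actions of $G$ on $X$ are conjugate by
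  an element of $\Aut(X,\sigma^\ell)$, which may depend on $\ell$, for each
  sufficiently large $\ell$. Moreover, for each $m\in\bbN$, the elements of
  $\Aut^\infty(X,\sigma)$ all of whose orbits have exactly $m$ points are
  conjugate to one another in that group.
\end{cor}
\begin{proof}
  The dimension group of the full shift on $q$ symbols is $\bbZ[1/q]$, and
  automorphisms of the shift act on it by multiplication with positive
  rationals. So finite group actions are inert and Theorem~\ref{thm:main}
  applies. Two elements as in the second claim commute with a common power
  $\sigma^r$, and they generate free actions of $\bbZ/m\bbZ$ on the full shift
  $(X,\sigma^r)$. Now use the first claim.
\end{proof}

We turn to the algebraic version. A matrix $M=\sum_g M_g\,g$ over $\bbZP[G]$
has \emph{augmentation} $\overline M=\sum_gM_g$ and \emph{extension}
$\calE(M)$, given by $\calE(M)_{(i,s),(j,t)}=(M_{s^{-1}t})_{i,j}$ for
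$s,t\in G$. Both operations respect matrix products, since they come from the
trivial and the regular representation. If $B$ is a $V\times V$ matrix, then
$\calE(B)$ is the adjacency matrix of a $G$-graph on $V\times G$, with
$g(i,s)=(i,gs)$. We call $B$ \emph{inert} if this $G$-graph is inert.

\begin{thm}[Algebraic version]
  \label{thm:algebraic}
  Let $B$ and $C$ be inert square matrices over $\bbZP[G]$. If their
  augmentations are shift equivalent over $\bbZP$, then $B$ and $C$ are shift
  equivalent over $\bbZP[G]$.
\end{thm}
\begin{proof}
  Put $u=\sum_g g$. Since $uz=zu=\overline z\,u$ for $z\in\bbZ[G]$, the set
  $\bbZ u$ is an ideal. We claim that $B^m$ has entries in $\bbZ u$ for large
  $m$. If the graph of $\calE(B)$ is essential, then
  Lemma~\ref{lem:invariance}(a) shows that
  $\calE(B)^m_{(i,1),(j,t)}=((B^m)_t)_{i,j}$ does not depend on $t$, which is
  the claim. In general, apply this to the principal submatrix $B'$ on the
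  indices that lie on bi-infinite paths of $\overline B$; it defines the same
  SFT and action. If $d$ is the size of $B$, a path can leave these indices
  only during its first and last $d$ steps. Hence $B^{m+2d}=U(B')^mU'$ for
  submatrices $U,U'$ of $B^d$, and the claim follows. The same holds for $C$.

  Thus there is $n$ with $B^nM=B^n\overline M$ and $C^nM=C^n\overline M$ for
  all matrices $M$ of suitable size. Let $(R,S)$ be a shift equivalence of lag
  $k$ over $\bbZP$ from $\overline B$ to $\overline C$. Then
  \begin{align*}
    B(B^nR)&=B^n\overline BR=B^nR\overline C=(B^nR)C,\\
    (B^nR)(C^nS)&=B^nR\overline C^{\,n}S=B^n\overline B^{\,n+k}=B^{2n+k}.
  \end{align*}
  Together with the two symmetric identities, this makes $(B^nR,C^nS)$ a shift
  equivalence over $\bbZP[G]$ from $B$ to $C$.
\end{proof}

\section{The Theorem of Kim and Roush}
\label{sec:kim-roush}

Theorem~\ref{thm:kim-roush} involves no group action and is a standard result.
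For completeness we derive it from Williams' theorem that essential graphs with
conjugate edge shifts have adjacency matrices that are shift equivalent over
$\bbZP$ \cite[Theorems~7.2.7 and~7.3.3]{LM}. The idea of choosing an exponent
that avoids roots of unity is that of Kim and Roush.

\begin{proof}[Proof of Theorem~\ref{thm:kim-roush}]
  Let $A$ and $B$ be the adjacency matrices. Choose a prime $p$ so large that
  the $p$-th powers of the two shifts are conjugate, and that no quotient of a
  nonzero eigenvalue of $A$ by one of $B$ is a root of unity of order $p$.
  Williams' theorem gives a shift equivalence $(R_0,S_0)$ of some lag $k$ from
  $A^p$ to $B^p$. Let $d$ be a multiple of $p$ exceeding the sizes of $A$ and
  $B$, and put $R=A^dR_0$ and $S=B^dS_0$. Then $RS=A^{2d+pk}$ and
  $SR=B^{2d+pk}$.

  Let $\calM$ be the space of complex matrices of the same shape as $R$ whose
  columns lie in the image of $A^d$. It contains $R$ and carries the commuting
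  operators $a(M)=AM$ and $b(M)=MB$, of which $a$ is invertible. Every
  eigenvalue of $a-\zeta b$ has the form $\lambda-\zeta\mu$, for eigenvalues
  $\lambda\neq0$ of $A$ and $\mu$ of $B$. By the choice of $p$, the operator
  $a-\zeta b$ is therefore invertible whenever $\zeta^p=1\neq\zeta$. From
  \[
    0=A^pR-RB^p=\Bigl(\prod_{\zeta^p=1\neq\zeta}(a-\zeta b)\Bigr)(AR-RB)
  \]
  we obtain $AR=RB$. By symmetry, $BS=SA$.
\end{proof}

\end{document}
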